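\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,array,enumitem,float}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcolumntype{Y}[1]{>{\raggedright\arraybackslash}p{#1\linewidth}}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\poly}{\operatorname{poly}}

\title{Covering Slots: A Short Approximation Analysis for\\
Unweighted Non-Preemptive Throughput Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Unweighted nonpreemptive throughput maximization asks for a largest set of jobs that
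identical machines can process, without interruption, between their release times and deadlines.
Tong and Xu proved expected approximation ratios of $17/13+\varepsilon$ in polynomial time
and $21/17+\varepsilon$ in pseudopolynomial time.
We give a short proof of both bounds, for any number of machines,
by establishing the ratio $6/5+\varepsilon$ in polynomial time.

The algorithm follows the three-round outline of Cherniavskii, Koshelev, Kupavskii,
Moiseev, Ozhegov, and Shekhovtsov, whose longer analysis reaches $12/11+\varepsilon$.
Two arguments shorten the proof.
A vertex-cover bound replaces the fractional matchings, exchanges, and flows of earlier
analyses, and removes the distinction between boundary and interior placements.
A single greedy sweep replaces the multiscale partition of time.
No earlier scheduling result is assumed.
\end{abstract}

\section{Introduction}\label{sec:intro}

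\emph{Nonpreemptive throughput maximization} models the choice of which requests
an overloaded real-time system should serve~\cite{BGNS01}.
An instance consists of $m$ identical machines and $n$ jobs.
Job $j$ comes with a \emph{processing time} $p_j>0$ and a \emph{window} $[r_j,d_j)$, where $r_j\ge0$.
An \emph{execution} of $j$ is a half-open interval of length $p_j$ inside this window.
A \emph{feasible schedule} gives some of the jobs one execution and one machine each,
so that executions sharing a machine are disjoint.
In the \emph{unweighted} problem, the goal is to schedule as many jobs as possible.

Times are binary-encoded integers. We write $N$ for the input length,
$T:=\max_j d_j$ for the \emph{horizon}, and $\OPT$ for the optimal number of jobs.
A randomized algorithm has \emph{expected ratio} $\rho$ if its output is feasible on every run
and contains at least $\OPT/\rho$ jobs on average. We prove the following.

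\begin{theorem}\label{thm:main}
Let $0<\varepsilon\le1$ be fixed. Unweighted nonpreemptive throughput maximization,
with the number of identical machines given in the input, has a randomized algorithm
with expected ratio $6/5+\varepsilon$ and worst-case running time
$n^{\poly(1/\varepsilon)}\poly(N)$.
\end{theorem}

Since $6/5<21/17<17/13$, this contains the main theorem of Tong and Xu~\cite[Theorem~1.1]{TX26}:
expected ratio $17/13+\varepsilon$ in time $n^{O_\varepsilon(1)}\poly(N)$
and $21/17+\varepsilon$ in time $(nT)^{O_\varepsilon(1)}\poly(N)$, for every $m$.

We first recall the earlier ideas that the proof uses.
Spieksma~\cite{Spi99} obtained ratio $2$ by repeatedly choosing the job that can finish first.
Chuzhoy, Ostrovsky, and Rabani~\cite{COR06} iterated this rule to cut time into \emph{blocks},
each holding a bounded number of jobs.
They solved a linear program (LP) over block schedules, called \emph{configurations},
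and sampled the blocks independently.
A job may be sampled several times, and discarding the extra copies gives ratio $e/(e-1)+\varepsilon$.
Im, Li, and Moseley~\cite{ILM20} lowered the ratio to about $1.551$
and showed that it can be made to approach one as $m$ grows.

Armbruster, Grandoni, Tinguely, and Wiese~\cite{AGTW26} treated the sampled executions as
\emph{slots} and filled them by a maximum matching, so that an extra copy can make room for another job.
Their analysis merges consecutive blocks into \emph{superblocks} and sorts jobs into size classes.
It gives $4/3+\varepsilon$, and a second rounding gives $5/4+\varepsilon$ in pseudopolynomial time.
Tong and Xu~\cite{TX26} considered the first and last blocks meeting a window, its \emph{boundary blocks}.
If the boundary blocks of two jobs alternate, the shorter job can use a slot of the longer one.
If a family has no such \emph{crossing}, a stronger LP can prevent its duplicates.

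Cherniavskii, Koshelev, Kupavskii, Moiseev, Ozhegov, and Shekhovtsov~\cite{CKK26}
then obtained $12/11+\varepsilon$ in polynomial time, which also implies the theorem of Tong and Xu.
They sample bounded \emph{groups} of blocks jointly, regroup twice by means of planar separators,
and compare the three groupings. We use their relaxation and this outline.

Much of the work in~\cite{AGTW26,TX26,CKK26} goes into exhibiting a large fractional matching.
This requires separate treatment of boundary and interior placements,
a partition that keeps the two apart, and checks that no job or slot is overused.
We bound the size of a vertex cover instead, and none of these steps is then needed.

\subsection{Sketch of the proof}

Let $y_{j,B}$ be the probability with which the LP places job $j$ in block $B$, and let $F$ be the LP value.
Join every two blocks by an edge of weight $w(BB')=\sum_j y_{j,B}y_{j,B'}$.
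This is the expected number of jobs that they share when sampled independently,
and all the weights sum to at most $F/2$.
Blocks in the same group never share a job, so only edges between groups cause a loss.

Our main lemma shows that the matching loses only the weight of one \emph{noncrossing} set of such edges.
Consider a minimum vertex cover of the job--slot graph,
and in each superblock take the longest slot that the cover omits.
Longer slots there belong to the cover, as do shorter jobs whose windows contain the superblock.
Duplicates therefore matter only among the short slots of the remaining jobs.
The corresponding edges cannot cross, because a crossing would force the shorter job into the cover.
There are few ways to choose one size class per superblock,
so a union bound handles the dependence of the cover on the sample.

Two noncrossing sets form a planar graph, and a planar separator puts almost all of its weight
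inside bounded groups. Three successive groupings can thus be chosen to lose almost disjoint sets of edges.
One of them loses at most about $F/6$.
Table~\ref{tab:comparison} compares the three proofs.

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}Y{.16}Y{.26}Y{.27}Y{.21}@{}}
\toprule
Step & Tong and Xu~\cite{TX26} & Cherniavskii et al.~\cite{CKK26} & This paper\\
\midrule
Partition & Candidates at nested scales & Candidates at nested scales & One greedy sweep\\
LP placements & Local, boundary, interior & Local, boundary, interior & One kind\\
Matching bound & Fractional matching and exchanges
 & Fractional matching, repair flow, residual cut & Vertex cover\\
Coordination & Gluing along a triangulation
 & Separator for two graphs with bounded crossings & Ordinary planar separator\\
Ratio $21/17$ & Projected LPs, color coding, a third rounding & Implied & Implied\\
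Many machines & Quoted from~\cite{ILM20} & Quoted from~\cite{ILM20} & Proved from the sweep\\
\bottomrule
\end{tabular}
\caption{Three proofs of the theorem of Tong and Xu.}
\label{tab:comparison}
\end{table}

\subsection{Related work}

A single machine already makes the problem strongly NP-hard~\cite{GJ77}.
Hyatt-Denesik, Rahgoshay, and Salavatipour~\cite{HRS20} designed an approximation scheme
for a constant number of machines and of distinct processing times.
For jobs with profits, constant ratios go back to Bar-Noy, Guha, Naor, and Schieber~\cite{BGNS01}
and to Berman and DasGupta~\cite{BD00}.

\paragraph{Organization.}
Section~\ref{sec:prelim} constructs the blocks and the LP.
Section~\ref{sec:rounding} proves the vertex-cover bound and combines the three groupings.
Section~\ref{sec:implementation} bounds the running time, treats large $m$,
and completes the proof of Theorem~\ref{thm:main}.

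\section{Partitions and group distributions}\label{sec:prelim}

Remove all jobs that have no execution, and assume $1\le m\le n$.
Fix an integer $q\ge400$, to be chosen in Section~\ref{sec:completion}, and put $\eta:=1/q$.
Besides polynomial-time linear programming and bipartite matching, we use three classical results.
\begin{itemize}[leftmargin=*]
\item \emph{K\H{o}nig's theorem.} In a bipartite graph, a maximum matching and
a minimum vertex cover have the same size.
\item \emph{Bounded differences}~\cite{McD89}. Let $X$ be a function of $g$ independent
random variables that changes by at most $b$ when one variable changes.
Then $\Pr[X\le\E X-\lambda]\le e^{-2\lambda^2/(gb^2)}$ for $\lambda>0$.
\item \emph{Planar separators}~\cite{LT80}. There is an absolute integer $c\ge1$ such that,
given an $s$-vertex planar graph and an integer $R\ge1$, one can find in polynomial time
at most $cs/\sqrt R$ vertices whose removal leaves components of at most $R$ vertices.
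\end{itemize}

\subsection{Segments, blocks, and the reference schedule}

We run the earliest-finish rule, but allow it to reuse each job a bounded number of times.
Jobs that stay below this limit cannot crowd any part of the time axis.
Jobs that reach it have many alternative places to run.

\begin{lemma}\label{lem:sweep}
In polynomial time, one can cut $[0,T)$ into \emph{segments} separately on each machine,
with at most $\eta^4\OPT$ cuts in total, so that the following holds.
Some feasible schedule of at least $(1-2\eta)\OPT$ jobs has every execution
inside a segment of its machine, and at most $2q^6$ executions in each segment.
\end{lemma}

\begin{proof}
Sweep the machines one after another, starting a clock $u$ at zero on each.
A job is \emph{exhausted} once it has been picked $q^2$ times, counted over all machines.
It is \emph{available} if it is not exhausted and has not been picked in the current segment.
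Among available jobs with $\max\{u,r_j\}+p_j\le d_j$, pick one minimizing this finishing time,
record that execution, and advance $u$ to its end.
After $q^6$ picks in a segment, cut at $u$ and open a new segment.
When no job can be picked, extend the current segment to $T$ and pass to the next machine.

One recorded execution per picked job gives a feasible schedule,
so at most $\OPT$ distinct jobs are picked.
Hence there are at most $q^2\OPT$ picks and at most $q^2\OPT/q^6=\eta^4\OPT$ cuts.

Take an optimal schedule and delete the at most $\eta^4\OPT$ executions
that straddle a cut of their machine.
Also set aside all jobs that are exhausted when the sweep ends.
We claim that each segment now holds at most $2q^6$ executions.
At most $q^6$ of them belong to jobs picked in that segment.
Any other execution $[a,b)$ belongs to a job that was available throughout the segment.
Let $u$ be the last clock value of this segment with $u\le a$.
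The segment was not closed at $u$, and this job could still finish by $b$.
So a further pick was made, and it ended in $(a,b]$.
These intervals $(a,b]$ are disjoint and the segment has at most $q^6$ picks, which proves the claim.

Now empty each segment independently with probability $\eta$.
A job still in the schedule survives with probability $1-\eta$.
An exhausted job was picked in $q^2$ different segments,
and one of them is emptied with probability $1-(1-\eta)^{q^2}\ge1-\eta$.
In that case, give the job its recorded execution in one such segment.
Every outcome is feasible and has at most $2q^6$ executions per segment.
The expected size is at least $(1-\eta)(1-\eta^4)\OPT\ge(1-2\eta)\OPT$, so some outcome is this large.
\end{proof}

Until Section~\ref{sec:many}, assume $m<q^3$.
The cuts of all machines together divide $[0,T)$ into a set $\B$ of \emph{blocks}.
From the schedule of Lemma~\ref{lem:sweep}, delete the at most $m\eta^4\OPT\le\eta\OPT$
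executions that do not lie in a single block.
The remaining \emph{reference schedule} has at least $(1-3\eta)\OPT$ jobs.
A block lies in one segment of each machine, so it holds at most $K:=2q^9$ of these jobs.

\subsection{Configurations and marginals}

The three rounds use group sizes $t_0,t_1,t_2$ and superblock sizes $L_0,L_1,L_2$, given by
\[
  R:=(2cqK)^2,\qquad t_0:=1,\qquad L_i:=(qKt_i)^3,\qquad t_{i+1}:=RL_i .
\]
All these integers are polynomial in $q$, and $L_0$ divides $L_1$.
We assume $\OPT\ge2L_2$; smaller optima are found by enumeration in Section~\ref{sec:few}.

A \emph{configuration} for $U\subseteq\B$ is a set $C$ of \emph{placements} $(j,B)$, with $B\in U$,
subject to two conditions. No job occurs twice in $C$.
For each $B\in U$, the jobs placed in $B$ number at most $K$ and have a feasible schedule inside $B$.
We store these schedules with $C$.
As in~\cite{CKK26}, the LP has a variable $x_{U,C}\ge0$ for each $U$ with $1\le|U|\le t_2$
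and each configuration $C$ for $U$.
It maximizes $F:=\sum_{j,B}y_{j,B}$ subject to
\[
  \sum_C x_{U,C}=1,\qquad
  \sum_{C\ni(j,B)}x_{U,C}=y_{j,B}\quad(B\in U),\qquad
  \sum_{B\in\B}y_{j,B}\le1,
\]
for all such $U$ and all jobs $j$. We call $y_{j,B}$ the \emph{mass} of the placement $(j,B)$.

Fix an optimal solution. Every block satisfies $\sum_j y_{j,B}\le K$.
Restricting the reference schedule to each $U$ gives an integral feasible solution,
and $|\B|\le\eta^4\OPT+1\le\OPT/2$. Therefore
\begin{equation}\label{eq:value}
  F\ge(1-3\eta)\OPT\ge\max\{|\B|,L_2\}.
\end{equation}

\subsection{Collision weights and noncrossing edges}

The \emph{collision graph} is the complete graph on $\B$ with edge weights
$w(BB'):=\sum_j y_{j,B}y_{j,B'}$. Write $w(P)$ for the total weight of an edge set $P$.
Each job has total mass at most one, so
\begin{equation}\label{eq:weights}
  w(\text{all edges})\le\frac12\sum_j\Bigl(\sum_B y_{j,B}\Bigr)^2\le\frac F2,
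  \qquad
  w(\text{edges at }B)\le\sum_j y_{j,B}\le K.
\end{equation}

For an integer $1\le L\le L_2$, divide the blocks from left to right into runs of $L$,
the last possibly shorter. The union of a run is a \emph{superblock at scale $L$}.
By~\eqref{eq:value}, the number of superblocks is
\begin{equation}\label{eq:superblocks}
  s=\lceil|\B|/L\rceil\le2F/L.
\end{equation}
Two edges \emph{cross at scale $L$} if their endpoints lie in four distinct superblocks and alternate in time.
An edge set with no such pair is \emph{$L$-noncrossing}.
Merging superblocks creates no crossing, so an $L_0$-noncrossing set is also $L_1$-noncrossing.

\section{Rounding the fractional solution}\label{sec:rounding}

A \emph{grouping} $\G$ is a partition of $\B$ into \emph{groups} of at most $t_2$ blocks,
which need not be consecutive. It \emph{separates} the edges whose endpoints lie in different groups.

To \emph{round} $\G$, draw a configuration from $(x_{U,C})_C$ independently for each group $U$.
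The union of these configurations is the \emph{sample}; it contains $(j,B)$ with probability $y_{j,B}$.
Each sampled placement \emph{produces} a \emph{slot}, namely its stored execution on its stored machine.
In the \emph{job--slot graph}, a job is adjacent to every slot that contains one of its executions.
Slots on a common machine are disjoint, so a maximum matching in this graph gives a feasible schedule.
Let $A(\G)$ be its size. Algorithm~\ref{alg:rounding} rounds three groupings.

\begin{algorithm}[htbp]
\caption{Rounding with three groupings}
\label{alg:rounding}
\textbf{Input:} The LP solution of Section~\ref{sec:prelim}.\quad
\textbf{Output:} A feasible schedule.
\begin{enumerate}[leftmargin=2em,nosep]
\item Let $\G_0$ put every block in a group of its own.
\item For $i=0,1,2$, let $P_i$ be a heaviest $L_i$-noncrossing set of edges separated by $\G_i$.
If $i<2$, obtain $\G_{i+1}$ by applying Lemma~\ref{lem:regroup} to $P_0$ and $P_i$ at scale $L_i$.
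\item Round $\G_0,\G_1,\G_2$ and return the largest of the three schedules.
\end{enumerate}
\end{algorithm}

\subsection{Independent sampling and vertex covers}

Keeping one copy of each sampled job would cost at most the weight of all separated edges.
The next lemma shows that the matching pays only for a noncrossing subset.

\begin{lemma}\label{lem:cover}
Let the groups of $\G$ have at most $t\le t_2$ blocks, put $L:=(qKt)^3$,
and let $P$ be a heaviest $L$-noncrossing set of edges separated by $\G$. Then
\[
  \E[A(\G)]\ge F-w(P)-3\eta F.
\]
\end{lemma}

\begin{proof}
Number the jobs so that $p_1\le\dots\le p_n$.
For each superblock $S$ at scale $L$, split $1,\dots,n$ into consecutive \emph{classes},
closing a class as soon as its placements in $S$ have total mass at least one.
Each class has mass at most two in $S$, and $S$ has at most $KL+1$ classes.

A \emph{profile} $h$ selects one class $h(S)$ for every superblock $S$.
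Write $j<h(S)$ or $j>h(S)$ if $j$ precedes or follows that whole class.
A placement $(j,B)$ with $B\subseteq S$ is \emph{short} if $j<h(S)$, and \emph{long} if $j>h(S)$.
A job $j$ is \emph{forced} if $j<h(S)$ for some superblock $S\subseteq[r_j,d_j)$. Define
\[
  X_h:=\#\{\text{sampled long placements}\}
      +\#\{\text{jobs that are forced or have a sampled short placement}\}.
\]

\emph{Step 1: every sample satisfies $A(\G)\ge X_h$ for some $h$.}
By K\H{o}nig's theorem, the job--slot graph has a vertex cover $Q$ of size $A(\G)$.
Let $h(S)$ be the last class containing a job that produced a slot in $S$ outside $Q$.
If there is no such slot, let $h(S)$ be the first class.

The slot of every sampled long placement lies in $Q$, by the choice of $h$.
If $j$ is forced because of $S$, then $h(S)$ is not the first class,
so $S$ contains a slot outside $Q$ of length at least $p_j$.
This slot lies in the window of $j$ and is therefore adjacent to $j$, which gives $j\in Q$.
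Any other job counted in $X_h$ is adjacent to the slot of one of its own short placements,
so $Q$ contains the job or that slot.
The vertices of $Q$ found in this way are distinct. Hence $|Q|\ge X_h$.

\emph{Step 2: every fixed $h$ satisfies $\E X_h\ge F-w(P)-\eta F$.}
Let $U_j$ be the set of blocks $B$ for which $(j,B)$ is short and $y_{j,B}>0$.
Let $E_j$ be the set of separated edges with both endpoints in $U_j$.
Two placements of $j$ are mutually exclusive within a group and independent across groups.
By inclusion--exclusion, $j$ has a sampled short placement with probability at least
\[
  \sum_{B\in U_j}y_{j,B}-\sum_{BB'\in E_j}y_{j,B}y_{j,B'}.
\]
A forced job always contributes $1\ge\sum_{B\in U_j}y_{j,B}$.
Long placements contribute their mass in expectation.
Placements that are neither short nor long have total mass at most $2s\le4F/L\le\eta F$,
by~\eqref{eq:superblocks}. Thus
\[
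  \E X_h\ge F-\eta F-w(E),\qquad\text{where }E:=\bigcup_{j\text{ not forced}}E_j .
\]

It suffices to show that $E$ is $L$-noncrossing, since then $w(E)\le w(P)$.
Suppose that an edge of $E_j$ crosses an edge of $E_k$, where $j\le k$ and neither job is forced.
One endpoint of the second edge lies in a superblock $S$
strictly between the two superblocks of the first edge.
The window of $j$ meets both of those superblocks, so it contains $S$.
As $k$ has a short placement in $S$, we have $j\le k<h(S)$.
Then $j$ is forced, a contradiction.

\emph{Step 3: a union bound over the profiles.}
Put $D:=qKt\ge400$, so that $L=D^3\le F$ and $KL+1\le D^4\le e^{D/2}$.
By~\eqref{eq:superblocks}, there are at most $(KL+1)^s\le e^{F/D^2}$ profiles.
Adding a placement to the sample raises $X_h$ by zero or one.
Replacing the configuration of one group therefore changes $X_h$ by at most $Kt$.
There are at most $|\B|\le F$ groups, so bounded differences give
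\[
  \Pr[X_h\le\E X_h-\eta F]\le e^{-2F/D^2}.
\]
The probability that this happens for some $h$ is at most $e^{-F/D^2}\le e^{-D}\le\eta$.
Otherwise, Steps~1 and~2 give $A(\G)\ge F-w(P)-2\eta F$.
This bound is at most $F$ and $A(\G)\ge0$, so the exceptional event costs at most $\eta F$ in expectation.
\end{proof}

\subsection{Coordinating two noncrossing families}

We next move the lost edges inside groups, using the two-page drawing of~\cite{CKK26}.
Our families have no crossings at all, so the planar separator theorem applies directly.

\begin{lemma}\label{lem:regroup}
Let $L\le L_1$, and let $P$ and $P'$ be $L$-noncrossing.
In polynomial time, one can find a grouping with at most $RL$ blocks per group
whose separated edges in $P\cup P'$ have total weight at most $\eta F$.
\end{lemma}

\begin{proof}
In the graph $(\B,P\cup P')$, identify the blocks of each superblock and drop loops and parallel edges.
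Place the $s$ resulting vertices on a line in time order.
Drawing the edges of $P$ as semicircles above the line and the others as semicircles below it
shows that this graph is planar.
Remove at most $cs/\sqrt R\le F/(qKL)$ vertices so that every remaining component has at most $R$ vertices.
Form one group from the blocks of each component and one from the blocks of each removed superblock.
A separated edge of $P\cup P'$ has an endpoint in a removed superblock.
These superblocks contain at most $F/(qK)$ blocks,
so~\eqref{eq:weights} bounds the weight of such edges by $\eta F$.
\end{proof}

\subsection{Combining the three schedules}

\begin{theorem}\label{thm:rounding}
The schedule returned by Algorithm~\ref{alg:rounding} has expected size at least $(5/6-4\eta)F$.
\end{theorem}

\begin{proof}
Both uses of Lemma~\ref{lem:regroup} are valid because $P_0$ is noncrossing at scales $L_0$ and $L_1$.
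The groups of $\G_i$ thus have at most $t_i$ blocks.
Since $\G_i$ separates every edge of $P_i$, the same lemma gives
$w(P_1\cap P_0)\le\eta F$ and $w(P_2\cap(P_0\cup P_1))\le\eta F$. By~\eqref{eq:weights},
\[
  w(P_0)+w(P_1)+w(P_2)\le w(P_0\cup P_1\cup P_2)+2\eta F\le\frac F2+2\eta F.
\]
The largest of the three sizes is at least their average, so Lemma~\ref{lem:cover} yields
\[
  \E\Bigl[\max_i A(\G_i)\Bigr]
  \ge F-\frac13\Bigl(\frac F2+2\eta F\Bigr)-3\eta F
  \ge\Bigl(\frac56-4\eta\Bigr)F.\qedhere
\]
\end{proof}

\section{Implementation and final guarantees}\label{sec:implementation}

\subsection{Few machines}\label{sec:few}

To test whether a set of $a$ jobs can be scheduled in a given interval,
try all machine assignments and orders, starting each job as early as possible.
This takes time $n^{O(a)}\poly(N)$.
Testing all sets of at most $2L_2$ jobs on $[0,T)$ either finds an optimal schedule
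or certifies that $\OPT\ge2L_2$.
The same test lists the configurations, and the LP has size $n^{O(Kt_2)}$.

Each $P_i$ is found by the standard dynamic program for polygon triangulation~\cite{Kli80}.
Separated edges inside a superblock cross nothing, so we include them all.
Number the superblocks in time order,
and let $\omega(a,b)$ be the weight of the separated edges between superblocks $a<b$.
These edges all cross the same edges, so they can be treated as one chord.
Every noncrossing set of chords on $a,\dots,b$ extends to a triangulation of the polygon on these vertices.
Its largest possible weight $f(a,b)$ therefore satisfies
\[
  f(a,a+1)=\omega(a,a+1),\qquad
  f(a,b)=\omega(a,b)+\max_{a<z<b}\bigl(f(a,z)+f(z,b)\bigr)\quad(b\ge a+2).
\]
The whole algorithm for $m<q^3$ thus takes time $n^{\poly(q)}\poly(N)$.

\subsection{Many machines}\label{sec:many}

For large $m$, we reprove the near-optimal guarantee of Im, Li, and Moseley~\cite{ILM20}
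by independent rounding of a time-indexed LP.
Lemma~\ref{lem:sweep} supplies a polynomial set of start times.

\begin{lemma}\label{lem:many}
If $m\ge q^3$, a feasible schedule of expected size at least $(1-4\eta)\OPT$
can be computed in time $n^{\poly(q)}\poly(N)$.
\end{lemma}

\begin{proof}
In the schedule of Lemma~\ref{lem:sweep}, start every job as early as possible within its segment,
keeping the order. Each start time is then a release time or a cut,
plus the processing times of fewer than $2q^6$ jobs.
Let $\Theta$ be the set of all $n^{O(q^6)}$ numbers of this form.
Introduce a variable $x_{j,I}\ge0$ for each execution $I$ of each job $j$ that starts in $\Theta$.
Maximize the sum of the variables subject to
\[
  \sum_I x_{j,I}\le1\quad\text{for each job }j,\qquad
  \sum_j\sum_{I\ni\theta}x_{j,I}\le m\quad\text{for each }\theta\in\Theta.
\]
The shifted schedule shows that the optimum is at least $(1-2\eta)\OPT$.

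Each job $j$ independently chooses at most one execution, taking $I$ with probability $(1-\eta)x_{j,I}$.
Discard a chosen execution if its start lies in at least $m$ other chosen executions.
Given that $j$ chose $I$, this count is a sum of independent indicators
with mean at most $(1-\eta)m$ and variance at most $m$.
By Chebyshev's inequality, $I$ is discarded with probability at most $m/(\eta m)^2\le\eta$.
The expected number of survivors is thus at least $(1-\eta)^2(1-2\eta)\OPT\ge(1-4\eta)\OPT$.

No time lies in $m+1$ survivors, since one with the latest start would have been discarded.
Taken in order of start time, each survivor therefore finds a free machine.
\end{proof}

\subsection{Completion of the proof}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $q:=\max\{400,\lceil12/\varepsilon\rceil\}$.
If $m\ge q^3$, apply Lemma~\ref{lem:many}.
Otherwise, either enumeration solves the instance exactly,
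or Theorem~\ref{thm:rounding} and~\eqref{eq:value} give expected size at least
$(5/6-4\eta)(1-3\eta)\OPT$.
In every case, the expected size is at least $(5/6-7\eta)\OPT$.

The algorithm makes at most $3n$ independent draws, each from an explicit list of $n^{\poly(q)}$ outcomes.
With $\poly(q)\log(n+1)$ fair bits, a draw can be simulated to within total variation distance $\eta/(3n)$.
The output is feasible whichever outcomes are drawn,
so this simulation lowers the expectation by at most $\eta\OPT$.
The time bound then holds on every run. Since $\eta\le1/400$, the expected ratio is at most
\[
  \frac1{5/6-8\eta}\le\frac65+12\eta\le\frac65+\varepsilon.\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Both guarantees of Tong and Xu follow from one polynomial-time algorithm.
Indeed, the single choice $q=400$ gives ratio at most $1.23<21/17$.
The proof rests on a greedy sweep and on the observation that a vertex cover
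confines the rounding loss to a noncrossing set of edges.

We do not recover the ratio $12/11+\varepsilon$ of~\cite{CKK26}.
That analysis isolates two boundary blocks per job and so divides a total loss of $F/4$
among three rounds, where we divide $F/2$.
In exchange for the weaker constant, the exponent of $n$ is polynomial in $1/\varepsilon$,
whereas the bound stated there is doubly exponential.
As in~\cite{CKK26}, a fourth round would need a new idea,
because the union of three noncrossing families need not be planar.

\end{document}
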